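\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[No stationary $p$-c.~m.\ Poisson matching in 2D: a short proof]
{A short proof that there is no stationary $p$-cyclically monotone Poisson matching in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huesmann, Mattesini and Otto showed that for $p>1$ two independent Poisson
processes in the plane have no stationary $p$-cyclically monotone matching.
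We give a short proof. It combines a Caccioppoli inequality, obtained by summing
a Kantorovich potential over a square, with the classical
Ajtai--Koml\'os--Tusn\'ady estimate in expectation. Neither harmonic approximation
nor almost sure bounds on the matching cost are needed. A variant of the argument
covers the case $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{X\}$ and $\{Y\}$ be independent Poisson point processes of unit intensity
in $\R^2$, with counting measures $\mu$ and $\nu$. A \emph{matching} is a random
bijection $T$ from $\{X\}$ to $\{Y\}$. We call $e=(X,T(X))$ an \emph{edge} and
write $|e|=|T(X)-X|$ for its length. Given $p\ge1$, the matching is
\emph{$p$-cyclically monotone} if almost surely
\begin{equation}\label{eq:cm}
\sum_{i=0}^n|X_i-T(X_i)|^p\le\sum_{i=0}^n|X_{i+1}-T(X_i)|^p
\end{equation}
for all $X_0,\dots,X_n\in\{X\}$, where $X_{n+1}=X_0$. Permutations and closed
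chains both decompose into cycles. Hence \eqref{eq:cm} is the same as
$p$-local optimality: no rematching of finitely many points lowers the cost.

\medskip
The random setting is that of \cite{HMO24}. The edges form a point process on
$\R^2\times\R^2$, and $T$ is \emph{stationary} if the law of $(\{X\},\{Y\},T)$ is
invariant under simultaneous shifts by $\Z^2$. The matching may use extra
randomness, and no moment of the edge length is assumed to be finite.

\medskip
Peres asked whether there is a stationary matching without crossing edges
\cite{HPPS09}. Holroyd \cite{Ho11} noted that a $1$-cyclically monotone one would
do. This leads to the following problem, see \cite{Ho11,HJW22}.

\begin{question}\label{q}
For which $p$ is there a stationary $p$-cyclically monotone matching?
\end{question}

Holroyd, Janson and W\"astlund \cite{HJW22} constructed such matchings for $p<1$.
Huesmann, Mattesini and Otto ruled them out for $p=2$ in \cite{HMO23} and for all
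$p>1$ in \cite{HMO24}. The purpose of this paper is a short proof of the latter
result. Their assumption of ergodicity is not needed.

\begin{theorem}\label{thm:main}
Let $p>1$. Two independent Poisson point processes of unit intensity in $\R^2$
have no stationary $p$-cyclically monotone matching.
\end{theorem}

\begin{remark}
The proof in \cite{HMO24} uses the $p$-harmonic approximation theorem of Koch
\cite{Ko24}, which extends \cite{GHO21}. It also needs an almost sure upper bound
on the matching cost, derived there from concentration and Calder\'on--Zygmund
estimates, and the almost sure lower bound of \cite{HMO23}. Goldman, Koch and
Trevisan \cite{GKT26} recently simplified the upper bound for $d\ge3$, but their
method does not cover $d=2$. None of these results is used below.
\end{remark}

With a different choice of potential, the argument also reaches the exponent left
open in \cite{HMO24}.\footnote{The introduction of \cite{AG26} attributes this case
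to \cite{HMO24}, which however assumes $p>1$. We know of no earlier proof.}
The question of Peres is not decided by this.

\begin{theorem}\label{thm:one}
The conclusion of Theorem \ref{thm:main} also holds for $p=1$.
\end{theorem}

Besides the ergodic theorem, we rely on one classical result. It is due to Ajtai,
Koml\'os and Tusn\'ady \cite{AKT84}; see \cite[Section 1]{AST19} and \cite{Le19}
for this formulation. Here $W_p$ is the $p$-Wasserstein distance.

\begin{theorem*}[AKT]
Let $1\le p<\infty$. Let $\lambda$ be the uniform distribution on the unit square,
and $\sigma_n$ the empirical measure of $n\ge2$ independent samples from $\lambda$.
Then, for a constant $C$ depending only on $p$,
\begin{equation}\label{eq:AKT}
\frac1C\Big(\frac{\ln n}{n}\Big)^{\frac p2}\le\EE\, W_p^p(\sigma_n,\lambda)
\le C\Big(\frac{\ln n}{n}\Big)^{\frac p2}.
\end{equation}
\end{theorem*}

\subsection{Main steps in the proof of Theorem \ref{thm:main}}

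Let $Q_R=(-R,R)^2$ and let $\cE_R$ be the set of edges with at least one endpoint
in $Q_R$. We measure the matching by
\[
E_s(R):=\Big(\frac1{R^2}\sum_{e\in\cE_R}|e|^s\Big)^{\frac1s},\qquad
E_\infty(R):=\max_{e\in\cE_R}|e|.
\]
The outline is that of \cite{HMO23,HMO24}. By stationarity, long edges are rare,
so that $E_1=o(E_p+\ln^{\frac12}R)$. By optimality and an iteration over scales,
$E_p$ is at most of order $\ln^{\frac12}R$. This is a contradiction, since for any
matching $E_1$ is at least of that order.

\medskip
What changes is the bound on $E_p$. Consider the $1$-Lipschitz function
\begin{equation}\label{eq:rho}
\rho(z):=\min_X\big(|z-X|+|T(X)-X|\big),
\end{equation}
which is small when there is a short edge near $z$. Cyclical monotonicity provides
a function $u$ with
\[
u(X)-u(T(X))\ge|T(X)-X|^p\quad\text{and}\quad|\nabla u|\le C\rho^{p-1},
\]
see Lemma \ref{lem:potential}. This gives $E_\infty(R)=o(R)$ at once. We then sum
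the first inequality over the edges in a square of size $R$. The bulk term is the
integral of $u$ against $\mu-\nu$, and is controlled by a data term $D$ of
order $\ln^{\frac12}R$. The main boundary term is the number of edges leaving the
square, about $RE_1$, times the oscillation of $u$ on the boundary. Since the
boundary is a curve, this oscillation is bounded by the line integral of
$|\nabla u|$, about $RE_p^{p-1}$. The boundary term thus contains the small factor
$E_1$, and we arrive at
\begin{equation}\label{eq:onestep}
E_p(R)\le\tfrac12E_p(2R)+CD(R),
\end{equation}
see Lemmas \ref{lem:cacc} and \ref{lem:iter}. Iterating \eqref{eq:onestep} bounds
$E_p$ by a geometrically weighted sum of data terms. The moments of this sum are
controlled by \eqref{eq:AKT}, which is why no almost sure bound on $D$ is required.

\medskip
Several of the tools are standard. The dual potentials are those of Rockafellar
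\cite{Ro66} and R\"uschendorf \cite{Ru96}. Our $u$ is their Hopf--Lax evolution at
an intermediate time, as in the theory of displacement interpolation \cite{Vi09}.
Testing an equation with its own solution is Caccioppoli's idea, and the choice of
a good boundary by averaging also appears in \cite{GHO21,Ko24}.

\section{Proofs}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $p$, and $A\sim B$
if also $B\lesssim A$. The symbol $o(\cdot)$ refers to $R\to\infty$, at a rate that
may be random, and $r_*$ is an a.~s.\ finite random radius. Until Section
\ref{sec:one} we assume $p>1$.

\subsection{The data term}

Let $\lambda_r$, $\mu_r$, $\nu_r$ be the uniform probability measures on $Q_r$,
on $\{X\}\cap Q_r$ and on $\{Y\}\cap Q_r$. If one of the last two sets is empty,
we take $\lambda_r$ instead. For $r,R\ge2$ define
\begin{align*}
w(r)&:=W_p(\mu_r,\lambda_r)+W_p(\nu_r,\lambda_r),&
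D(R)&:=\ln^{\frac12}R+w(2R)+\fint_R^{2R}w(r)\,dr,\\
V(R)&:=\fint_R^{2R}W_1(\mu_r,\nu_r)\,dr,&
\bar D(R)&:=\sum_{k\ge0}2^{-k}D(2^kR).
\end{align*}
Note that $V(R)\le\bar D(R)$ and $\bar D(2R)\le2\bar D(R)$.

\begin{lemma}\label{lem:data}
For $R\ge2$ we have
$\big(\EE\bar D(R)^p\big)^{\frac1p}\lesssim\ln^{\frac12}R\lesssim\EE V(R)$.
\end{lemma}

\begin{proof}
The Poisson variable $n=\mu(Q_r)$ lies in $[r^2,8r^2]$ outside an event of
probability at most $\min\{\frac12,2e^{-cr^2}\}$, and $W_p(\mu_r,\lambda_r)\le3r$
always. Conditioning on $n$ and rescaling \eqref{eq:AKT}, we get
\[
\EE W_p^p(\mu_r,\lambda_r)\lesssim\ln^{\frac p2}r,\qquad
\EE W_1(\mu_r,\lambda_r)\gtrsim\ln^{\frac12}r,
\]
and likewise for $\nu$. The upper bound follows from Minkowski's inequality.
Since $\nu_r$ is independent of $\mu_r$ with mean $\lambda_r$, and $W_1$ is convex,
$\EE W_1(\mu_r,\nu_r)\ge\EE W_1(\mu_r,\lambda_r)$. This gives the lower bound.
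\end{proof}

\subsection{The ergodic estimate}

We use the multiparameter ergodic theorem \cite[Chapter 6]{Kr85} in the following
form. Let $m$ be a $\Z^2$-stationary random measure of finite intensity and $\cI$
the invariant $\sigma$-algebra. Then for every axis-parallel rectangle $S$,
\begin{equation}\label{eq:erg}
\frac{m(RS)}{|RS|}\to\EE\big[m([0,1)^2)\,\big|\,\cI\big]\quad\text{a.~s.}
\end{equation}
For $\mu$ and $\nu$ the limit is $1$. In particular,
\begin{equation}\label{eq:count}
\mu(Q_R)\sim\nu(Q_R)\sim\#\cE_R\sim R^2\quad\text{for }R\ge r_*.
\end{equation}
If such measures $m_L$ decrease to zero as $L\uparrow\infty$, then so do the limits
in \eqref{eq:erg}, by dominated convergence. Hence
\begin{equation}\label{eq:erg2}
m_{L(R)}(Q_R)=o(R^2)\quad\text{a.~s., for any function }L(R)\to\infty.
\end{equation}

\begin{lemma}\label{lem:erg}
If $T$ is stationary, then almost surely
\[
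E_1(R)=o\big(E_p(R)+\ln^{\frac12}R\big)\quad\text{and}\quad\sup_{Q_R}\rho=o(R).
\]
\end{lemma}

\begin{proof}
Let $m_L$ count the endpoints of the edges longer than $L$, and take
$L=\ln^{\frac14}R$. By \eqref{eq:erg2}, only $o(R^2)$ edges of $\cE_R$ are longer
than $L$. H\"older's inequality for these edges and \eqref{eq:count} for the others
give $E_1(R)\lesssim o(1)E_p(R)+L$.

Next fix $k$ and divide $Q_R$ into $k^2$ equal squares. For large $R$, each of them
contains at least $R^2/k^2$ points of $\{X\}$, and hence one whose edge has length
at most $L$. Thus $\rho\le3R/k+L$ on $Q_R$, and $k$ is arbitrary.
\end{proof}

\subsection{The lower bound}

Let $\cC_r$ be the set of edges with exactly one endpoint in $Q_r$. The radii $r$
for which $e\in\cC_r$ form an interval of length at most $|e|$. Therefore
\begin{equation}\label{eq:cross}
\fint_R^{2R}\#\cC_r\,dr\lesssim RE_1(2R),\qquad
\fint_R^{2R}\sum_{e\in\cC_r}|e|^p\,dr\lesssim RE_\infty(2R)E_p(2R)^p.
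\end{equation}

\begin{lemma}\label{lem:lower}
For any matching and $R\ge r_*$ we have $V(R)\lesssim E_1(2R)$.
\end{lemma}

\begin{proof}
Let $r\in[R,2R]$ and $N=\max\{\mu(Q_r),\nu(Q_r)\}\sim R^2$. Send mass $1/N$ along
each edge contained in $Q_r$. The mass that is left of $\mu_r$ and of $\nu_r$ is at
most $\#\cC_r/N$, and we couple it arbitrarily. This shows
\[
R^2\,W_1(\mu_r,\nu_r)\lesssim R^2E_1(2R)+R\,\#\cC_r.
\]
Now average over $r$ and use \eqref{eq:cross}.
\end{proof}

\subsection{A potential and the $L^\infty$-estimate}

\begin{lemma}\label{lem:potential}
If $T$ is $p$-cyclically monotone, there is $u:\R^2\to\R$ such that
\begin{align}
u(X)-u(T(X))&\ge|T(X)-X|^p&&\text{for all }X,\label{eq:drop}\\
|u(z')-u(z)|&\lesssim|z'-z|\big(\rho(z)+|z'-z|\big)^{p-1}
&&\text{for all }z,z'\in\R^2.\label{eq:lip}
\end{align}
In particular, $u$ is locally Lipschitz, with slope $\lesssim\rho(z)^{p-1}$ at
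every point $z$.
\end{lemma}

\begin{proof}
{\sc Step 1}. Dual potentials. Let $X_0$ be the point of $\{X\}$ closest to the
origin. Set
\[
\phi(X):=\inf\sum_{i=0}^{n-1}\big(|X_{i+1}-T(X_i)|^p-|X_i-T(X_i)|^p\big),
\]
where the infimum is over all chains $X_0,X_1,\dots,X_n=X$. Closing the chain and
using \eqref{eq:cm} gives $\phi(X)\ge-|X_0-T(X)|^p$, so $\phi$ is finite. Define
$\psi(T(X)):=\phi(X)-|X-T(X)|^p$. Appending $X$ to a chain that ends in $T^{-1}(Y)$
shows
\begin{equation}\label{eq:dual}
\phi(X)\le\psi(Y)+|X-Y|^p\quad\text{for all $X,Y$, with equality if }Y=T(X).
\end{equation}

\medskip
{\sc Step 2}. Definition of $u$. Let
\begin{equation}\label{eq:u}
u(z):=\inf_Y\big(\psi(Y)+2^p|z-Y|^p\big).
\end{equation}
Then $u(X)\ge\phi(X)$ by \eqref{eq:dual} and $u(Y)\le\psi(Y)$, which gives
\eqref{eq:drop}.

Given $z$, let $X$ attain the minimum in \eqref{eq:rho}. Both $X$ and $T(X)$ are
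then within distance $\rho(z)$ of $z$. If $Y$ does at least as well as $T(X)$ in
\eqref{eq:u}, then
\[
2^p|z-Y|^p-2^p\rho(z)^p\le\psi(T(X))-\psi(Y)
\stackrel{\eqref{eq:dual}}{\le}|X-Y|^p\le2^{p-1}\big(\rho(z)^p+|z-Y|^p\big),
\]
so that $|z-Y|^p\le3\rho(z)^p$. Hence the infimum is attained, at a point $Y$ with
$|z-Y|\le3\rho(z)$. Using this $Y$ as a competitor for $u(z')$ yields
\[
u(z')-u(z)\le2^p\big(|z'-Y|^p-|z-Y|^p\big)
\lesssim|z'-z|\big(\rho(z)+|z'-z|\big)^{p-1}.
\]
Exchanging $z$ and $z'$ and using $\rho(z')\le\rho(z)+|z'-z|$, we obtain
\eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:Linfty}
If $T$ is stationary and $p$-cyclically monotone, then $E_\infty(R)=o(R)$ a.~s.
\end{lemma}

\begin{proof}
An edge $e\in\cE_R$ lies in $Q_{R+|e|}$. Integrating the slope of $u$ along it, we
get from \eqref{eq:drop} that $|e|^p\lesssim|e|\sup_{Q_{R+|e|}}\rho^{p-1}$. By
Lemma \ref{lem:erg} this means $|e|\le o(1)(R+|e|)$, uniformly in $e\in\cE_R$.
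\end{proof}

\subsection{Key step: a Caccioppoli inequality}

\begin{lemma}\label{lem:cacc}
Let $T$ be $p$-cyclically monotone, $R\ge r_*$ and $H:=E_p(2R)+D(R)$. Then
\begin{equation}\label{eq:cacc}
E_p(R)^p\lesssim\big(D(R)+E_1(2R)\big)H^{p-1}+\frac{E_\infty(2R)}{R}H^p.
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1}. Choice of a square. The function $\rho$ is $1$-Lipschitz and
$\rho(X)\le|T(X)-X|$. Together with \eqref{eq:count}, this gives
\begin{equation}\label{eq:rhoLp}
\|\rho\|_{L^p(\lambda_{2R})}\le\|\rho\|_{L^p(\mu_{2R})}
+W_p(\mu_{2R},\lambda_{2R})\lesssim H.
\end{equation}
Thus $\int_{Q_{2R}}\rho^{p-1}\lesssim R^2H^{p-1}$. By this, \eqref{eq:cross} and
Markov's inequality, there is one radius $r\in(R,2R)$ for which
\begin{equation}\label{eq:good}
\begin{aligned}
w(r)&\lesssim D(R),&\int_{\partial Q_r}\rho^{p-1}&\lesssim RH^{p-1},\\
\#\cC_r&\lesssim RE_1(2R),\qquad&\sum_{e\in\cC_r}|e|^p&\lesssim RE_\infty(2R)H^p.
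\end{aligned}
\end{equation}
Take $u$ from Lemma \ref{lem:potential} and subtract a constant so that
$\int_{Q_r}u=0$. Let $z_e$ be the endpoint of $e\in\cC_r$ that lies in $Q_r$. Every
point of $\{X\}$ or $\{Y\}$ in $Q_r$ belongs either to an edge contained in $Q_r$ or
to an edge of $\cC_r$. Hence
\begin{equation}\label{eq:sum}
\sum_{X,\,T(X)\in Q_r}\big(u(X)-u(T(X))\big)
\le\Big|\int_{Q_r}u\,d\mu\Big|+\Big|\int_{Q_r}u\,d\nu\Big|+\sum_{e\in\cC_r}|u(z_e)|.
\end{equation}
By \eqref{eq:drop}, the left-hand side is at least
$R^2E_p(R)^p-\sum_{e\in\cC_r}|e|^p$.

\medskip
{\sc Step 2}. The bulk terms. Let $\pi$ be a $W_p$-optimal coupling of $\mu_r$ and
$\lambda_r$. Since $\int u\,d\lambda_r=0$, we obtain from \eqref{eq:lip} and
H\"older's inequality
\[
\Big|\int u\,d\mu_r\Big|\lesssim\int|x-z|\big(\rho(z)+|x-z|\big)^{p-1}d\pi(x,z)
\le w(r)\big(\|\rho\|_{L^p(\lambda_r)}+w(r)\big)^{p-1}.
\]
The same holds for $\nu_r$. By \eqref{eq:count}, \eqref{eq:rhoLp} and
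\eqref{eq:good}, the two integrals in \eqref{eq:sum} are
$\lesssim R^2D(R)H^{p-1}$.

\medskip
{\sc Step 3}. The boundary term. The oscillation of $u$ on the curve
$\partial Q_r$ is $\lesssim\int_{\partial Q_r}\rho^{p-1}\lesssim RH^{p-1}$. Its mean
obeys the same bound, because the divergence theorem for the field $u(z)z$ and
$\int_{Q_r}u=0$ give
\[
\Big|\fint_{\partial Q_r}u\Big|=\frac1{8r^2}\Big|\int_{Q_r}z\cdot\nabla u\Big|
\lesssim\frac1R\int_{Q_{2R}}\rho^{p-1}\lesssim RH^{p-1}.
\]
So $|u|\lesssim RH^{p-1}$ on $\partial Q_r$. An edge $e=(X,T(X))\in\cC_r$, viewed as
a segment, meets $\partial Q_r$. By \eqref{eq:lip} and $\rho(X)\le|e|$, the
oscillation of $u$ on this segment is $\lesssim|e|^p$. Therefore
\[
\sum_{e\in\cC_r}|u(z_e)|\lesssim RH^{p-1}\,\#\cC_r+\sum_{e\in\cC_r}|e|^p
\stackrel{\eqref{eq:good}}{\lesssim}R^2E_1(2R)H^{p-1}+RE_\infty(2R)H^p.
\]
Inserting Steps 2 and 3 into \eqref{eq:sum} and dividing by $R^2$ proves
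\eqref{eq:cacc}.
\end{proof}

\subsection{Iteration and conclusion}\label{sec:concl}

\begin{lemma}\label{lem:iter}
If $T$ is stationary and $p$-cyclically monotone, then $E_p(R)\lesssim\bar D(R)$
for $R\ge r_*$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:erg} and \ref{lem:Linfty} we have $E_1(2R)=o(H)$ and
$E_\infty(2R)=o(R)$. After enlarging $r_*$, \eqref{eq:cacc} and Young's inequality
thus give $E_p(R)^p\le(H/2)^p+CD(R)^p$ for all $R\ge r_*$. This implies
\eqref{eq:onestep}, and by iteration
\[
E_p(R)\le2^{-k}E_p(2^kR)+C\bar D(R).
\]
The first term tends to zero as $k\to\infty$, since
$E_p(R)\lesssim E_\infty(R)=o(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $T$ is stationary and $p$-cyclically monotone. Lemmas \ref{lem:erg}
and \ref{lem:iter} yield
\begin{equation}\label{eq:goal}
E_1(R)=o(\bar D(R))\quad\text{a.~s.}
\end{equation}
By Lemma \ref{lem:lower} and $\bar D(2R)\le2\bar D(R)$, the ratio $V(R)/\bar D(R)$
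tends to zero almost surely, and it is bounded by $1$. Let $p'$ be the conjugate
exponent of $p$. Lemma \ref{lem:data}, H\"older's inequality and dominated
convergence give
\[
\ln^{\frac12}R\lesssim\EE V(R)
\le\Big(\EE\Big(\frac{V(R)}{\bar D(R)}\Big)^{p'}\Big)^{\frac1{p'}}
\big(\EE\bar D(R)^p\big)^{\frac1p}=o(\ln^{\frac12}R),
\]
a contradiction.
\end{proof}

\subsection{The case $p=1$}\label{sec:one}

This section is not needed for Theorem \ref{thm:main}. For $p=1$ there is no gap
between $E_1$ and $E_p$ to exploit. The small factor comes instead from the
sublinear growth of the potential, once its mean slope is removed, as for the
corrector in stochastic homogenization.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $T$ is stationary and $1$-cyclically monotone. Define $w$, $D$ and
$\bar D$ with the exponent $2$. It suffices to prove \eqref{eq:goal}, since the
contradiction drawn from it above does not use optimality.

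\medskip
{\sc Step 1}. A stationary potential. The construction of \eqref{eq:dual} works for
$p=1$. It shows that $u(z):=\inf_Y(\psi(Y)+|z-Y|)$ is finite, measurable in the
randomness, $1$-Lipschitz, and satisfies
\begin{equation}\label{eq:ray}
u(X)-u(T(X))=|T(X)-X|\quad\text{for all }X.
\end{equation}
We regard $u$ as an element of the space of $1$-Lipschitz functions modulo
constants, which is compact under locally uniform convergence. We regard $T$ as the
counting measure of its edges, with the vague topology. Shifts act continuously on
pairs $(T,u)$, and \eqref{eq:ray} is a closed, shift-invariant condition.

Following Krylov and Bogolyubov, average the law of $(T,u)$ over the shifts in
$\Z^2\cap Q_n$. The law of $T$ does not change, so these averages are tight. Any
weak limit point as $n\to\infty$ is shift invariant and satisfies \eqref{eq:ray}.
We may therefore assume that $(T,\nabla u)$ is stationary.

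\medskip
{\sc Step 2}. Removing the mean slope. Let
\[
b:=\EE\Big[\int_{[0,1)^2}\nabla u\,\Big|\,\cI\Big],\qquad
\chi(z):=u(z)-u(0)-b\cdot z.
\]
The function $\chi$ is $2$-Lipschitz and has stationary increments. By
\eqref{eq:erg}, the gradient of $\chi(R\,\cdot)/R$ a.~s.\ tends weakly to zero. By
the Arzel\`a--Ascoli theorem, $\sup_{Q_R}|\chi|=o(R)$.

We claim that $|b|<1$ a.~s. Indeed,
$\EE[\int_{[0,1)^2}|\nabla u-b|^2\,|\,\cI]\le1-|b|^2$. So on the event $|b|=1$ the
function $u$ is affine, and by \eqref{eq:ray} all edges are parallel. This has
probability zero, since a.~s.\ no two segments with four distinct Poisson endpoints
are parallel. From \eqref{eq:ray} we get
\begin{equation}\label{eq:dropchi}
\chi(X)-\chi(T(X))\ge(1-|b|)\,|T(X)-X|.
\end{equation}
For $e\in\cE_R$ this gives $(1-|b|)|e|\le2\sup_{Q_{R+|e|}}|\chi|$, whence
$E_\infty(R)=o(R)$.

\medskip
{\sc Step 3}. The bulk terms. The stationary fields
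\[
g_L(z):=\sup_{|h|\ge L}\frac{|\chi(z+h)-\chi(z)|}{|h|}\le2
\]
decrease to zero as $L\uparrow\infty$. With $L=\ln^{\frac14}R$, \eqref{eq:erg2}
shows that $\|g_L\|_{L^2(\lambda_{2R})}=o(1)$. Moreover,
$|\chi(x)-\chi(z)|\le2L+g_L(z)|x-z|$. Integrate this against a $W_2$-optimal
coupling of $\mu_r$ and $\lambda_r$ and use the Cauchy--Schwarz inequality.
Uniformly in $r\in[R,2R]$, we obtain
\[
\Big|\int\chi\,d(\mu_r-\lambda_r)\Big|\le2L+o(1)\,w(r),
\]
and the same bound for $\nu_r$.

\medskip
{\sc Step 4}. Conclusion. Apply \eqref{eq:sum} to the function
$\chi-\int\chi\,d\lambda_r$, which is $o(R)$ on $Q_r$. With \eqref{eq:dropchi},
$E_\infty(2R)=o(R)$ and Step 3, this gives
\[
(1-|b|)R^2E_1(R)\lesssim R^2\big(L+o(1)\,w(r)\big)+o(R)\,\#\cC_r.
\]
Averaging over $r\in[R,2R]$ and using \eqref{eq:cross}, we find
$E_1(R)=o(E_1(2R)+D(R))$. So for every $\eps>0$ and all large $R$,
\[
E_1(R)\le\tfrac12E_1(2R)+\eps D(R).
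\]
Iterating as in Lemma \ref{lem:iter} yields $E_1(R)\le\eps\bar D(R)$, which proves
\eqref{eq:goal}.
\end{proof}

\end{document}
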